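\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\bG}{\bar{\cal G}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\thm}[1]{\medskip\noindent{\bf Theorem #1: }}

\begin{document}

\begin{center}
{\LARGE\bf The shape and number of the cells in the\\[2mm]
light-cone decomposition of moduli space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\centerline{\bf ABSTRACT}
\vspace{.5cm}

Nakamura graphs divide the moduli space of Riemann surfaces of genus $g$ with $n\geq2$ punctures into cells. We find the polytope of each cell for arbitrary residues, correcting the time-ordering inequalities of Garner and Ramgoolam. For one incoming pole, we give a closed formula for the automorphism-weighted number of cells in every dimension, and show that the alternating sum is the Harer-Zagier number for all $g$ and $n$. For fixed $n$ and $m=2g-2+n\to\infty$, we prove that the number of cells is asymptotic to
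$C(n-1)(\log m)^{n-2}m^{-17/6}\,m!\,\rho^m e^{-\kappa m^{1/3}}$, with explicit constants $C$, $\rho\approx10.548$ and $\kappa\approx0.506$. Up to a polynomial factor, this holds for every choice of residues. It follows that the light-cone decomposition is smaller than the Strebel decomposition by a factor of about $2.78^g$, at leading exponential order.

\newpage
\tableofcontents

\section{Introduction}

The moduli space $\cM_{g,n}$ of punctured Riemann surfaces is the domain of integration for string amplitudes and a central object of algebraic geometry. A cell decomposition turns questions about this space into finite combinatorial problems. To use one, it is necessary to know what the cells look like and how many of them there are.

Light-cone string theory provides such a decomposition. Giddings and Wolpert \cite{gw} attached to each punctured surface a differential with imaginary periods, which presents the surface as a light-cone diagram. Nakamura \cite{nakamura} grouped the surfaces into cells according to the graph formed by the critical trajectories of this differential. He listed the graphs in low genus, found agreement with the orbifold Euler characteristics of Harer and Zagier \cite{hz}, and observed that fewer cells were needed than in the usual ribbon graph decompositions. A related decomposition, which also records the chronological order of the interactions, is B\"odigheimer's radial slit model \cite{bod}.

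Freidel, Garner and Ramgoolam \cite{fgr} encoded the graphs by tuples of permutations. They obtained analytic counts for graphs with no edge joining two zeroes, and enumerated the others by computer for $2g-2+n\leq7$. They left open both the analytic count of general cells and a proof that the graphs always reproduce the Harer-Zagier numbers. Garner and Ramgoolam \cite{gr} then gave a theorem describing each cell, in the case of one incoming pole, as a convex polytope modulo the automorphisms of its graph.

In this paper, we sharpen this description and determine the size of the decomposition. The time-ordering inequalities of \cite{gr} turn out to omit some surfaces, already in $\cM_{0,5}$. Theorem 1 gives the correct polytope, for any number of incoming poles. Theorem 2 counts all the cells in the setting of \cite{gr}, by genus, punctures, strips and zeroes, and Theorem 3 evaluates their alternating sum for all $g$ and $n$. Our main result is Theorem 4, which states that the number of these cells at large genus is
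\be\label{eq:main}
T_{g,n}\sim C\,(n-1)\,(\log m)^{n-2}\,m^{-17/6}\;m!\;\rho^m\,e^{-\kappa m^{1/3}},\qquad m=2g-2+n,
\ee
where
\be\label{eq:rho}
\rho^{-1}=\sqrt2-1-\tfrac12\log2+(3-2\sqrt2)\log(4-2\sqrt2),
\ee
and $C$ and $\kappa$ are given in terms of the first zero of the Airy function. Theorem 5 treats arbitrary residues and finds the dimension of a typical cell. Theorem 6 proves Nakamura's observation at large genus, with the exact exponential rate.

Our starting point is that a slide-equivalence class of tuples is an element of a Cartier-Foata monoid \cite{cf}, or a heap in the sense of Viennot \cite{viennot}. Berkolaiko and Irving \cite{bi} applied this monoid to factorisations of permutations into cycles, and we use their inversion formula. Their explicit enumerations concern genus zero. We also borrow the use of hook characters to estimate products of permutations \cite{zagier,cp}, and Norbury's idea of evaluating a lattice point count at zero \cite{norbury}. Airy asymptotics have appeared in other counts of acyclic directed graphs \cite{efw,dovgal}, but we do not rely on those results.

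\section{Review}

We collect here the facts that we need from \cite{gw,nakamura,fgr,gr}.

\subsection{Strip decompositions}

Fix non-zero reals $r_1,\ldots,r_n$ with sum zero, and assume that $m=2g-2+n\geq1$. A compact Riemann surface of genus $g$ with $n$ labelled points carries exactly one differential $\omega$ which has imaginary periods, simple poles of residue $r_i/2\pi$ at these points, and no other poles. This is the {\bf Giddings-Wolpert differential}. We refer to the $r_i$ themselves as the residues, and call a pole {\bf incoming} if $r_i>0$ and {\bf outgoing} otherwise. The function $\mathrm{Re}\int\omega$ is a global time coordinate. The orders of the zeroes of $\omega$ add up to $m$.

The real trajectories which meet a zero, oriented by time, form the pole-labelled {\bf Nakamura graph} $\bG$. An edge joining two zeroes is {\bf internal}. The faces are strips $\mathbb R\times(0,b_j)$, each running from an incoming pole to an outgoing pole. We write $d$ for the number of strips, $l$ for the number of zeroes, and $t_1,\ldots,t_l$ for the times of the zeroes, normalised to have sum zero. The {\bf cell} $C(\bG)\subset\cM_{g,n}$ consists of the surfaces with graph $\bG$.

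\subsection{Permutation tuples and heaps}

Number the strips from $1$ to $d$, and multiply permutations from left to right. The cyclic orders of the strips at the incoming and outgoing poles give permutations $\sigma_+,\sigma_-\in S_d$. A zero of order $k$ lies on the upper boundaries of $k+1$ strips, and gives a $(k+1)$-cycle. At time $t$, the lower boundary of strip $j$ is glued to the upper boundary of strip $\Sigma(t)(j)$, where
\be\label{eq:glue}
\Sigma(t)=\sigma_+\cdot(\text{cycles of the zeroes before time $t$, in chronological order}).
\ee
At late times $\Sigma(t)=\sigma_-^{-1}$.

The graph does not record the order of two consecutive disjoint cycles; this is the {\it slide-equivalence} of \cite{fgr}. We therefore define a {\bf heap} to be a word in cycles of length at least two, up to exchanges of adjacent disjoint cycles. A heap $h$ has a product $\pi(h)$, a number of cycles $l(h)$, and an {\bf order}, to which each $(k+1)$-cycle contributes $k$. A label is {\bf idle} if no cycle of $h$ moves it, and $h$ is {\bf full} if no label is idle.

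In this language, the correspondence of \cite{fgr,gr} is as follows. Pole-labelled graphs with $d$ strips are the $S_d$-conjugacy classes of transitive triples
\be\label{eq:triple}
(\sigma_+,h,\sigma_-),\qquad \sigma_+\,\pi(h)\,\sigma_-=1,
\ee
where $h$ is a full heap of order $m$ and the cycles of $\sigma_\pm$ are labelled by the poles. The group $\Aut(\bG)$ is the stabiliser of the labelled triple. By transitivity it acts freely on the strips, so
\be\label{eq:autbound}
|\Aut(\bG)|\leq d\leq m+l\leq 2m.
\ee

\section{Cells in moduli space}

In this section, we construct the polytope of a graph for arbitrary residues and compare it with the polytope of \cite{gr}.

\subsection{Widths and interaction times}

The internal edges of $\bG$ can be read from its heap. For each label $j$, there is an edge from each cycle moving $j$ to the next cycle moving $j$. Define
\begin{align}
W(\bG)&=\Big\{b\in\mathbb R_{>0}^d:\ \sum_{j\text{ at pole }i}b_j=|r_i|\ \text{ for each }i\Big\},\\
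O(\bG)&=\Big\{t\in\mathbb R^l:\ \sum_p t_p=0,\ \ t_p<t_q\text{ for each internal edge }p\to q\Big\}.
\end{align}
The parameters of any surface with graph $\bG$ lie in $W\times O$, since the circumference of the cylinder at pole $i$ is $|r_i|$ and time increases along edges.

Conversely, take $(b,t)\in W\times O$ and sort the cycles of $h$ by their times. Two cycles which share a label are joined by a directed chain of internal edges, so they have different times and keep their order. The sorted word therefore represents $h$, and simultaneous cycles are disjoint. Now glue strips of widths $b_j$ by the rule \eqref{eq:glue}. The gluings preserve $\mathrm{Re}\,z$, so $dz$ has imaginary periods. It also has the required residues, and so it is the Giddings-Wolpert differential. Since $h$ is full, the upper boundary of every strip contains a zero, and the graph of the surface is exactly $\bG$.

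The identifications between these surfaces are found as in \cite{gr}. An isomorphism of pointed surfaces preserves $\omega$ by uniqueness, so it permutes the strips by an element of $\Aut(\bG)$ and matches the normalised parameters. An element of $\Aut(\bG)$ which matches the parameters gives an isomorphism strip by strip.

Finally, $O$ is a non-empty open cone of dimension $l-1$. Consider the bipartite graph whose vertices are the poles and whose edges are the strips, and let $k$ be its number of components. The equations of $W$ are given by its incidence matrix, which has rank $n-k$. If $W$ is non-empty, then the residues in each component sum to zero. We have shown the following.

\thm{1} For any residues, the graph $\bG$ occurs if and only if $W(\bG)$ is non-empty. Its cell is then in one-to-one correspondence with $\cB(\bG)/\Aut(\bG)$, where
\be
\cB(\bG)=W(\bG)\times O(\bG),\qquad \dim\cB(\bG)=d+l-n+(k-1).
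\ee
We have $k=1$ if no non-empty proper subset of the residues sums to zero. In particular, if there is one incoming pole, then $k=1$, the set $W(\bG)$ is a product of $n-1$ open simplices, and every graph occurs.

\subsection{Example: $\cM_{0,5}$}

In \cite[Section 4.1]{gr}, the cycles are collected as early as possible into permutations $\tau_1,\tau_2,\ldots$, and every zero in $\tau_i$ is required to precede every zero in $\tau_{i+1}$. This agrees with $O(\bG)$ when there are at most two zeroes, as in the moduli spaces worked out there. In general it is too strong. Consider
\be
(\sigma_+,\tau_1,\tau_2,\sigma_-)=\big((12345),\ (13)(45),\ (12),\ (1)(2)(4)(35)\big),
\ee
with any labelling of the outgoing poles. This graph has $g=0$, $n=5$ and no non-trivial automorphisms. Its only internal edge runs from $(13)$ to $(12)$, but the inequalities of \cite{gr} also impose $t_{(45)}<t_{(12)}$. The three-dimensional family of surfaces with $t_{(13)}<t_{(12)}<t_{(45)}$ has this graph, and is missed by those inequalities.

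\section{Counting the cells}

We now count the graphs with one incoming pole, so that $\sigma_+$ is a single cycle and transitivity is automatic. We first allow idle labels, which reduces the problem to characters, and then remove them. The widths and times play no further role, and we reuse the letters $b$ and $t$. We write $C_\sigma$ for the number of cycles of $\sigma$, including fixed points.

\subsection{Heaps and hook characters}

Give each $(k+1)$-cycle a weight $x_k$, and let $x^h$ be the product of the weights in a heap $h$. A set of pairwise disjoint cycles is the same thing as a permutation. The Cartier-Foata identity \cite{cf}, in the form of \cite[Theorem 3.1]{bi}, therefore states that the sum over all heaps on $D$ labels is
\be\label{eq:cf}
\sum_h x^h\,\pi(h)=\cZ_D^{-1},\qquad
\cZ_D=\sum_{\sigma\in S_D}\sigma\prod_{\substack{\text{cycles $\gamma$ of $\sigma$}\\ |\gamma|\geq2}}(-x_{|\gamma|-1}).
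\ee
The element $\cZ_D$ is central in the group algebra. By the Frobenius formula, it acts in the irreducible representation $\nu$ as $D!\,s_\nu/\dim\nu$, where the Schur function is evaluated at the power sums $p_1=1$, $p_{k+1}=-x_k$.

Only the hooks $(a|b)=(a+1,1^b)$, with $a+b=D-1$, have non-zero character on a $D$-cycle. They have dimension $\binom{D-1}{b}$, and their characters $\chi_b$ on a permutation with cycle lengths $\mu_i$ are given by
\be\label{eq:hookchar}
\sum_b\chi_b(\mu)(-x)^b=\frac{\prod_i(1-x^{\mu_i})}{1-x}.
\ee
Let $z_{ab}=D\,a!\,b!\,s_{(a|b)}$ be the eigenvalue of $\cZ_D$ on $(a|b)$.

To keep track of the order and the number of zeroes, set $x_k=yt^k$. The complete symmetric functions then have the generating function
\be
\Phi_t(u)=e^{(1+y)u}(1-tu)^{y/t},
\ee
and the elementary ones have generating function $\Phi_{-t}(v)$. The standard identity for hook Schur functions \cite[Section I.3]{mac} reads
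\be
(u+v)\sum_{a,b}s_{(a|b)}u^av^b=\Phi_t(u)\Phi_{-t}(v)-1.
\ee
Applying $u\partial_u+v\partial_v$ and dividing by $u+v$ gives
\be
\sum_{a,b}z_{ab}\frac{u^av^b}{a!\,b!}=\Big(1+y-\frac{y}{(1-tu)(1+tv)}\Big)\Phi_t(u)\Phi_{-t}(v).
\ee
Hence
\be\label{eq:zab}
z_{ab}=(1+y)A_a(t)A_b(-t)-y\tilde A_a(t)\tilde A_b(-t),
\ee
where $A_a$ and $\tilde A_a$ are the coefficients of $u^a/a!$ in $\Phi_t(u)$ and $\Phi_t(u)/(1-tu)$:
\be\label{eq:A}
A_a=\sum_{j=0}^a\binom aj(1+y)^{a-j}\prod_{i=0}^{j-1}(it-y),\qquad
\tilde A_a=\sum_{j=0}^a\binom aj(1+y)^{a-j}\prod_{i=1}^{j}(it-y).
\ee
These are rescaled Charlier polynomials. In the trivial representation, $\cZ_D$ acts as $A_D$.

\subsection{Removing idle labels}\label{sec:idle}

Consider the sum over all $D$-cycles and all heaps on $D$ labels,
\be
F_D=\frac1{D!}\sum_{\sigma_+}\sum_h x^h\,N^{C_{\sigma_+\pi(h)}}.
\ee
It is $1/D!$ times the coefficient of the identity in a product of three central elements: the sum of the $D$-cycles, $\cZ_D^{-1}$, and $\sum_\sigma N^{C_\sigma}\sigma$. On the hook $(a|b)$, these act as $(-1)^ba!\,b!$, $1/z_{ab}$ and $\prod_{i=-b}^a(N+i)$. The coefficient of the identity is the sum of the eigenvalues weighted by $(\dim\nu)^2/D!$, so
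\be\label{eq:FD}
F_D=\frac1D\sum_{a+b=D-1}(-1)^b\binom{D-1}{b}\binom{N+a}{D}\frac1{z_{ab}}.
\ee

Let $G_d$ be the same sum restricted to full heaps on $d$ labels. Suppose that a permutation $\pi$ fixes $j$, and that $D\geq2$. Then $j$ is not fixed by $\sigma_+\pi$, and deleting $j$ from $\sigma_+$ and $\pi$ just deletes it from its cycle in $\sigma_+\pi$. Thus {\it deleting fixed points of $\pi$ does not change $C_{\sigma_+\pi}$}, provided that some label remains. There are $\binom Dd$ choices for the labels which are not idle, and each $d$-cycle on them arises from $(D-1)!/(d-1)!$ of the $D$-cycles. Apart from the empty heap, we obtain
\be\label{eq:inv}
F_D=\sum_d\binom{D-1}{d-1}G_d,\qquad G_d=\sum_{D=1}^d(-1)^{d-D}\binom{d-1}{D-1}F_D.
\ee
The outgoing poles can be labelled in $(n-1)!$ ways. The orbit-stabiliser theorem applied to \eqref{eq:triple} now gives the count.

\thm{2} For one incoming pole, the sum of $1/|\Aut(\bG)|$ over the cells of $\cM_{g,n}$ with $d$ strips and $l$ zeroes is
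\be\label{eq:count}
(n-1)!\,[N^{n-1}t^{m}y^l]\sum_{\substack{a,b\geq0\\a+b<d}}
\frac{(-1)^{d-1-a}\,(d-1)!}{(a+b+1)\,a!\,b!\,(d-1-a-b)!}\binom{N+a}{a+b+1}\frac1{z_{ab}},
\ee
with $z_{ab}$ given by \eqref{eq:zab} and \eqref{eq:A}. These cells have dimension $d+l-n$. If the weights $x_k$ are kept independent, then the coefficient of $N^{n-1}\prod_kx_k^{l_k}$ in the same expression counts the cells with $l_k$ zeroes of order $k$.

\subsection{Example: $\cM_{1,2}$}

For $n=2$, equation \eqref{eq:FD} gives $[N]F_D=D^{-2}\sum_{a+b=D-1}1/z_{ab}$. We have $z_{00}=1$, $z_{ba}(t)=z_{ab}(-t)$, and
\begin{gather*}
z_{10}=1-yt,\qquad z_{20}=1-3yt-2yt^2,\qquad z_{11}=1+yt^2,\\
z_{30}=1-6yt+(3y^2-8y)t^2-6yt^3,\qquad z_{21}=1-2yt-y^2t^2+2yt^3.
\end{gather*}
The coefficients of $Nt^2$ in $F_2,F_3,F_4$ are $\frac12y^2$, $2y^2+\frac13y$ and $\frac{19}4y^2+y$. By \eqref{eq:inv}, those in $G_2,G_3,G_4$ are
\be
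\tfrac12y^2,\qquad y^2+\tfrac13y,\qquad\tfrac14y^2.
\ee
These are the four cells of \cite{gr}, with automorphism groups of orders $2,1,3,4$.

\subsection{Euler characteristics}

Let $\chi_{g,n}=\sum_{\bG}(-1)^{d+l-n}/|\Aut(\bG)|$, and put $q=n-1$. For positive integers $\mu_1,\ldots,\mu_q$ with sum $D$, consider the triples \eqref{eq:triple} on $D$ labels in which $h$ has order $m$ but need not be full, and the $i$th cycle of $\sigma_-$ has length $\mu_i$. Let $L(\mu)$ be $1/D!$ times the sum of $(-1)^{l(h)}$ over these triples. We evaluate $L$ in two ways.

First, delete the idle labels, and let $d_i$ be the remaining length of the $i$th cycle of $\sigma_-$. The labels can be distributed in $D!/(d!\prod(\mu_i-d_i)!)$ ways, and the idle ones can be reinserted in $\prod(\mu_i-1)!/(d_i-1)!$ ways. So
\be
L(\mu)=\sum_{\bG}\frac{(-1)^l}{|\Aut(\bG)|}\prod_{i=1}^q\binom{\mu_i-1}{d_i-1}.
\ee
This is a signed count of the lattice points in the polytopes $W(\bG)$. It is a polynomial in $\mu$, and $L(0)=-\chi_{g,n}$.

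Second, the calculation leading to \eqref{eq:FD} gives
\be
L(\mu)=\frac{1}{D\prod_i\mu_i}\sum_b(-1)^b\chi_b(\mu)\,\varphi(D,b),\qquad
\varphi(D,b)=[t^m]\frac1{z_{ab}}\Big|_{y=-1}.
\ee
At $y=-1$, equation \eqref{eq:zab} reduces to $z_{ab}=\prod_{i=-b}^a(1+it)$. Thus $L$ is a monotone double Hurwitz number up to sign; the constant terms of such polynomials are also studied in \cite{hkl}. In terms of Bernoulli polynomials,
\be
\varphi(D,b)=[t^m]\exp\sum_{k\geq1}\frac{(-t)^k}{k}\,\frac{B_{k+1}(D-b)-B_{k+1}(-b)}{k+1}.
\ee
Hence $\varphi/D$ is a polynomial in $D$ and $b$, equal to $(-1)^mB_m(-b)/m$ at $D=0$. By \eqref{eq:hookchar},
\be
L(\mu)=\frac1{1-e^{\partial_b}}\prod_{i=1}^q\frac{1-e^{\mu_i\partial_b}}{\mu_i}\cdot\frac{\varphi(D,b)}{D}\bigg|_{b=0}.
\ee
The operator is a power series in $\partial_b$ with coefficients polynomial in $\mu$, so we may set $\mu=0$. Since $B_m(-b)=m!\,[z^m]\,ze^{-bz}/(e^z-1)$, we may then replace $\partial_b$ by $-z$:
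\be
L(0)=(-1)^m(m-1)!\,[z^m]\frac{z^ne^z}{(e^z-1)^2}=-(-1)^m(m-1)!\,\frac{(2g-1)B_{2g}}{(2g)!}.
\ee
This settles the question left open in \cite{fgr}.

\thm{3} For all $g\geq 0$ and $n\geq2$ with $m\geq1$, the graphs with one incoming pole satisfy
\be
\sum_{\bG}\frac{(-1)^{d+l-n}}{|\Aut(\bG)|}=(-1)^n\,(2g-3+n)!\,\frac{(2g-1)B_{2g}}{(2g)!}.
\ee
The right-hand side is the value of $\chi(\cM_{g,n})$ found in \cite{hz}, which we have not used in the derivation.

\section{Cell decompositions at large genus}

In this section $n$ is fixed and $g\to\infty$. The cancellations in \eqref{eq:count} make it hard to estimate directly. We instead count full heaps by a sum of positive terms, and then find the probability that a heap and a random $\sigma_+$ give the right number of outgoing poles. The symbol $\const$ denotes positive constants independent of $m$ and $D$.

\subsection{An upper bound for heaps}

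Let $H_{D,m}(y)$ be the sum of $y^{l(h)}$ over all heaps of order $m$ on $D$ labels, where $y>0$. By \eqref{eq:cf}, $H_{D,m}(y)=[t^m]\,1/A_D(t)$. The equation $(1-tu)\Phi_t'=(1-(1+y)tu)\Phi_t$ gives
\be\label{eq:rec}
A_{j+1}=(1+jt)A_j-(1+y)jt\,A_{j-1}.
\ee
The ratios $R_j=A_{j-1}/A_j$ therefore satisfy
\be
R_1=1,\qquad R_{j+1}=\frac1{1-jt\,((1+y)R_j-1)}.
\ee
By induction, $R_j$ and $\log R_j$ have non-negative Taylor coefficients. So does $\log(1/A_D)=\sum_{j\leq D}\log R_j$, whose linear term is $\binom D2yt$.

Put $f(v)=(1+y)v+y\log(1-v)$. The function $\tau=vf'(v)$ increases from $0$ to $c_y$ as $v$ runs from $0$ to $v_y$, where
\be
v_y=1-\sqrt{y/(1+y)},\qquad c_y=\big(\sqrt{1+y}-\sqrt y\big)^2.
\ee
On this range $R(\tau)=v/\tau=(1-v)/(1-(1+y)v)$ is increasing, and it solves $R=1/(1-\tau((1+y)R-1))$. Induction gives $0<R_{j+1}\leq R(jt)$ for $j<D$ and $0\leq t\leq c_y/D$. Thus $A_D$ has no zero in this interval, and the series for $1/A_D$ converges there by Pringsheim's theorem. Moreover,
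\be
\log\frac1{A_D(c_y/D)}\leq\frac D{c_y}\int_0^{c_y}\log R\,d\tau=D\Big(\log\frac{v_y}{c_y}+1-\frac{f(v_y)}{c_y}\Big),
\ee
by an integration by parts. It follows that
\be\label{eq:upper}
2^{-D}H_{D,m}(y)\leq(D/c_y)^me^{-\lambda_yD},\qquad
\lambda_y=\frac{f(v_y)}{c_y}-1+\log\frac{2c_y}{v_y}.
\ee

From now on $y=1$ unless it is shown explicitly. We write $v_*=1-1/\sqrt2$, $c=3-2\sqrt2=2v_*^2$, and
\be
\theta=\frac{f(v_*)}c-1\approx0.3942,\qquad\eta=\log(4-2\sqrt2),\qquad\lambda=\theta+\eta\approx0.5526.
\ee
Then $\lambda=\lambda_1$, and the constant in \eqref{eq:rho} is $\rho=1/(c\lambda)$.

\subsection{The smallest zero of $A_D$}

Write $\xi=1/t$, so that $A_D=D!\,\xi^{-D}[v^D]\,e^{\xi f(v)}$. We work in the window
\be
c\,\xi=D+2^{1/6}xD^{1/3},
\ee
with $x$ in a fixed compact subset of $\mathbb C$, where two saddle points coalesce at $v_*$. Direct differentiation gives
\be\label{eq:taylor}
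f(v_*e^w)=f(v_*)+c\Big(w-\frac{\sqrt2}3w^3-\frac12w^4+O(w^5)\Big).
\ee
Extract the coefficient of $v^D$ on the circle $v=v_*e^w$, with $w=2^{-1/6}D^{-1/3}\zeta$ and $\zeta=-1+is$. Up to a prefactor, the integrand is $e^E$ with $E=\xi(f(v)-f(v_*))-Dw$. On this circle, the derivative of $\mathrm{Re}f$ with respect to $\cos(\mathrm{Im}\,w)$ is
\be
|v|\big(2-|1-v|^{-2}\big)\geq|v|\big(2-(1-|v|)^{-2}\big)\geq\const\,D^{-1/3}.
\ee
Hence $\mathrm{Re}\,E\leq O(1+|s|)-\const\,s^2$, and the range $|s|>\log D$ is negligible. In the remaining range, \eqref{eq:taylor} gives
\be
e^E=e^{x\zeta-\zeta^3/3}\big(1-2^{-5/3}D^{-1/3}\zeta^4+O(D^{-2/3}|\zeta|^8)\big).
\ee
Since $\Ai(x)=\frac1{2\pi i}\int e^{x\zeta-\zeta^3/3}d\zeta$ along $\mathrm{Re}\,\zeta=-1$, we obtain
\be\label{eq:airy}
A_D=\Psi(\xi)\Big(\Ai(x)-2^{-5/3}D^{-1/3}\Ai''''(x)+O(D^{-2/3})\Big),\qquad
\Psi(\xi)=\frac{D!\,e^{\xi f(v_*)}}{2^{1/6}D^{1/3}(\xi v_*)^{D}}.
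\ee
The error is uniform in complex $x$, so the expansion may be differentiated.

Next, {\it every zero of $A_D$ with $|t|\leq1/D$ is real and positive}. By \eqref{eq:rec}, $A_D$ is the determinant of the symmetric tridiagonal matrix with diagonal entries $1+jt$, $0\leq j<D$, and off-diagonal entries $z\sqrt{2j}$, $1\leq j<D$, where $z^2=t$. For a null vector $\psi$, the sum $\sum_j(z^{-1}+jz)|\psi_j|^2$ must be real. Its imaginary part is $\mathrm{Im}\,z\sum_j(j-|t|^{-1})|\psi_j|^2$, which vanishes only if $z$ is real.

Let $t_-=c/D$ and $t_+$ be the values of $t$ at $x=0$ and $x=-3$. There are no zeroes of $A_D$ in $[0,t_-]$, and the only zero of $\Ai$ in $[-3,0]$ is $a_1\approx-2.3381$. So for large $D$, the disc $|t|\leq t_+$ contains exactly one zero $t_D=1/\xi_D$ of $A_D$, which is simple. Using $\Ai''''=2\Ai'+x^2\Ai$, we locate it at $x=a_1+2^{-2/3}D^{-1/3}+O(D^{-2/3})$, that is,
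\be\label{eq:zero}
c\,\xi_D=D-\delta_D+O(D^{-1/3}),\qquad\delta_D=2^{1/6}|a_1|D^{1/3}-2^{-1/2}.
\ee

We also need a bound on the whole circle $|t|=t_+$. Fix $|\phi|\leq\pi$, and for each of the fewer than $D$ zeroes $\alpha$ of $A_D$ put
\be
\Delta_\alpha(r)=\log\frac{|\alpha-re^{i\phi}|}{|\alpha-r|},\qquad\text{so that}\qquad
\sum_\alpha\Delta_\alpha(r)=\log\Big|\frac{A_D(re^{i\phi})}{A_D(r)}\Big|.
\ee
At $r=t_-$, the positivity of the coefficients of $\log(1/A_D)$ shows that this sum is at least $\binom D2t_-(1-\cos\phi)\geq\const\,D\phi^2$. As $r$ moves from $t_-$ to $t_+$, there are three cases:
\begin{itemize}
\item If $t_+<\alpha\leq1/D$, then $\Delta_\alpha=\frac12\log\big(1+2r\alpha(1-\cos\phi)/(\alpha-r)^2\big)$ does not decrease.
\item If $|\alpha|>1/D$, then $r/|\alpha|<1/2$ and $r\partial_r\Delta_\alpha=O(|\phi|)$. So $\Delta_\alpha$ changes by $O(D^{-2/3}|\phi|)$.
\item If $\alpha=t_D$, then $\Delta_\alpha(t_+)\geq0$ and $\Delta_\alpha(t_-)=O(\log D)$.
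\end{itemize}
The sum at $t_+$ is thus at least $\const\,D\phi^2-O(D^{1/3}|\phi|)-O(\log D)\geq-O(\log D)$. Hence
\be\label{eq:circle}
|A_D(t)|\geq D^{-O(1)}|A_D(t_+)|\qquad\text{for }|t|=t_+.
\ee

\subsection{The number of full heaps}\label{sec:full}

Let $m/D$ lie in a compact subset of $(\theta,\infty)$, and move the contour for $[t^m]\,1/A_D$ out to $|t|=t_+$. By \eqref{eq:airy}, the pole at $t_D$ contributes
\be
\frac{\xi^m}{\xi\,\partial_\xi A_D}\bigg|_{\xi_D}\sim\frac{2^{1/6}}{D^{2/3}\Ai'(a_1)}\,\frac{\xi_D^m}{\Psi(\xi_D)}.
\ee
By \eqref{eq:circle}, the circle contributes at most $D^{O(1)}\xi^m/\Psi(\xi)$ evaluated at $\xi=1/t_+$. In the window,
\be
\xi\,\partial_\xi\log\big(\xi^m/\Psi(\xi)\big)=m-\theta D+O(D^{1/3})\geq\const\,D,
\ee
and $\log(t_+/t_D)\geq\const\,D^{-2/3}$. So the circle is smaller than the pole by a factor $\exp(-\const\,D^{1/3})$. Substituting \eqref{eq:zero} and Stirling's formula gives, uniformly,
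\be\label{eq:H}
2^{-D}H_{D,m}\sim C_0\,D^{-5/6}(D/c)^me^{-\lambda D}\,e^{-\delta_D(m/D-\theta)},\qquad
C_0=\frac{2^{1/3}}{\sqrt{2\pi}\,\Ai'(a_1)}.
\ee

Let $K_{d,m}$ count the full heaps of order $m$ on $d$ labels, and let $K_m=\sum_dK_{d,m}$. We have $H_{D,m}=\sum_d\binom DdK_{d,m}$ and $\sum_D2^{-D-1}\binom Dd=1$. This gives the positive sum
\be\label{eq:positive}
K_m=\sum_D2^{-D-1}H_{D,m}.
\ee
The function $D^me^{-\lambda D}$ has a Gaussian peak of width $O(\sqrt m)$ at $D=m/\lambda$, and its sum is asymptotic to $m!/\lambda^{m+1}$. Fix a small $\epsilon>0$. By \eqref{eq:upper}, the terms of \eqref{eq:positive} with $|D-m/\lambda|>\epsilon m$ add up to at most $m!\,\rho^me^{-\const\,m}$. For the other terms \eqref{eq:H} applies, because $\lambda>\theta$. The logarithm of $D^{-5/6}e^{-\delta_D(m/D-\theta)}$ has derivative $O(m^{-2/3})$ there, so by dominated convergence this factor can be evaluated at the peak. We conclude that
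\be\label{eq:K}
K_m\sim\tfrac12C_0\lambda^{-1/6}e^{\eta/\sqrt2}\,m^{-5/6}\,m!\,\rho^me^{-\kappa m^{1/3}},\qquad
\kappa=2^{1/6}|a_1|\,\eta\,\lambda^{-1/3}.
\ee

The same estimates determine the typical values of $d$ and $l$. For fixed $d$, the weights $2^{-D-1}\binom Dd$ form a probability distribution with mean $2d+1$ and variance $2d+2$. If $|2d-m/\lambda|>2\epsilon m$, then by Chebyshev's inequality at least half of this weight lies in $|D-m/\lambda|>\epsilon m$. So these values of $d$ contribute an exponentially small fraction of $K_m$.

For $y$ near $1$, equation \eqref{eq:upper} and the weighted form of \eqref{eq:positive} bound the sum of $y^l$ over full heaps by $O(m!\,(c_y\lambda_y)^{-m})$. Markov's inequality, with $y$ slightly above and slightly below $1$, then shows that the heaps with $|l-\beta m|>\epsilon m$ also form an exponentially small fraction of $K_m$, where
\be
\beta=-\partial_y\log(c_y\lambda_y)\big|_{y=1}=\rho\Big(\tfrac12\log2-v_*+\frac{c\,\eta}{\sqrt2}\Big)\approx0.7688.
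\ee

\subsection{Fixed points and automorphisms}\label{sec:rare}

We need to know that two kinds of full heap are rare. Define a {\bf slot} to be a cycle of $h$ together with a label that it moves. There are $S=m+l\leq2m$ slots. Number them by listing the slots of label $1$ in chronological order, then those of label $2$, and so on. The heap is determined by the lengths of these lists, for which there are at most $2^S$ choices, and by the permutation $\gamma$ which takes each slot to the next slot of the same cycle. This permutation has no fixed points and has $S-m$ cycles. We use the fact that at most $2^SS^k$ permutations of $S$ letters have $S-k$ or more cycles. Indeed, each is a product of at most $k$ transpositions whose larger entries are strictly increasing.

The value of $\pi(h)$ on a label $j$ is found by a walk. Start at the first slot of list $j$ and apply $\gamma$. If the slot reached is the last of its list, stop. Otherwise step to the next slot of that list, apply $\gamma$ again, and continue. The walk visits cycles of $h$ in chronological order, and stops in the list of the image of $j$.

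Suppose that $\pi(h)$ has at least $\epsilon m$ fixed points. Among the last slots of their lists, choose a set $X$ with $|X|\geq\epsilon m/3$ which is disjoint from $Y=\gamma^{-1}X$. This is possible because the cycles of $\gamma$ can be properly coloured with three colours. Remove the elements of $X$ from their cycles and make them fixed points. The resulting permutation $\gamma'$ has $S-(m-|X|)$ cycles.

We claim that $\gamma'$, $X$, $Y$ and the list lengths determine $\gamma$. Outside $X\cup Y$ we have $\gamma=\gamma'$. It suffices to find the predecessor $u\in Y$ of each $x\in X$, since then $\gamma(u)=x$ and $\gamma(x)=\gamma'(u)$. The walk which starts in the list of $x$ ends at $x$, and any walk ends as soon as $\gamma$ is applied to a slot of $Y$. So $u$ is the first slot of $Y$ to which this walk applies $\gamma$. Before reaching $u$, the walk applies $\gamma$ only in cycles earlier than that of $x$. Thus an earliest $x$ whose predecessor is still unknown can always be resolved from known values of $\gamma$. Trying each remaining $x$ in turn and repeating recovers $\gamma$.

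The number of full heaps whose product has at least $\epsilon m$ fixed points is therefore at most
\be\label{eq:fixed}
\sum_{S\leq2m}16^S\,S^{m-\epsilon m/3}\leq\const^m\,m^{(1-\epsilon/3)m}.
\ee

Now consider a graph with one incoming pole and a non-trivial automorphism, of order $k\geq2$. We may take $\sigma_+=(12\ldots d)$, so that the automorphism is one of its powers. It acts freely on the slots and commutes with $\gamma$. Hence $\gamma$ descends to a permutation of the $S/k$ orbits with at least $S/k-m/k$ cycles. Each such permutation has at most $k^{S/k}\leq2^S$ lifts. The number of these graphs, with or without pole labels, is therefore at most
\be\label{eq:sym}
\const^m\,m^{m/2}.
\ee
By \eqref{eq:K}, both \eqref{eq:fixed} and \eqref{eq:sym} are smaller than $K_m$ by a super-exponential factor.

\subsection{From heaps to cells}

Let $\pi\in S_d$ have all its cycles of length at least $p$, and let $b\leq(d-1)/2$. By \eqref{eq:hookchar}, $|\chi_b(\pi)|$ is at most the number of sets of cycles of total length at most $b$. This is at most $\sum_{j\leq b/p}\binom{\lfloor d/p\rfloor}{j}$. Each term satisfies $\binom{\lfloor d/p\rfloor}{j}^p\leq\binom d{pj}\leq\binom db\leq2\binom{d-1}b$, so
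\be\label{eq:charbound}
|\chi_{d-1-b}(\pi)|=|\chi_b(\pi)|\leq(b+1)\Big(2\binom{d-1}b\Big)^{1/p}.
\ee
Since $\binom{d-1}b\geq2^b$ in this range, dominated convergence also gives
\be\label{eq:small}
\sum_{1\leq b\leq(d-1)/2}(b+1)^2\binom{d-1}b^{-1/6}\longrightarrow0\qquad(d\to\infty).
\ee

Let $P(\pi)$ be the probability that $\sigma_+\pi$ has $n-1$ cycles, for a uniformly random $d$-cycle $\sigma_+$. As in \eqref{eq:FD}, the expectation of $N^{C_{\sigma_+\pi}}$ is $\sum_b(-1)^b\chi_b(\pi)\binom{N+d-1-b}{d}$. Hence
\be
P(\pi)=\frac1d\sum_{b=0}^{d-1}\frac{\chi_b(\pi)}{\binom{d-1}b}\,[N^{n-2}]\prod_{i=1}^{d-1-b}\Big(1+\frac Ni\Big)\prod_{i=1}^b\Big(1-\frac Ni\Big).
\ee
The coefficients of $N^{n-2}$ here are $O((\log d)^{n-2})$, and the one at $b=0$ is asymptotic to $(\log d)^{n-2}/(n-2)!$. Suppose that $\pi$ has sign $(-1)^n$, as the product of a heap of order $m$ does. Then the terms $b=0$ and $b=d-1$ are equal. If $\pi$ has no fixed points, the other terms are negligible by \eqref{eq:charbound} with $p=2$ and \eqref{eq:small}. So, uniformly over such $\pi$,
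\be\label{eq:P}
P(\pi)\sim\frac{2(\log d)^{n-2}}{(n-2)!\;d}.
\ee
If $\pi$ has fixed points, we delete them as in Section \ref{sec:idle}, and \eqref{eq:P} holds with $d$ replaced by the number of points moved.

By \eqref{eq:triple}, the weighted number of cells is
\be
\sum_{\bG}\frac1{|\Aut(\bG)|}=(n-1)!\sum_d\frac1d\sum_{h\text{ full}}P(\pi(h)).
\ee
By Sections \ref{sec:full} and \ref{sec:rare}, all but an exponentially small fraction of the heaps have $|d-m/(2\lambda)|\leq\epsilon m$ and fewer than $\epsilon m$ fixed points. The exceptional heaps are negligible since $P\leq1$. Applying \eqref{eq:P} to the others and letting $\epsilon\to0$, we find that the sum is asymptotic to
\be
2(n-1)(\log m)^{n-2}\,(2\lambda/m)^2\,K_m.
\ee
By \eqref{eq:sym}, the weights $1/|\Aut(\bG)|$ can be dropped. Inserting \eqref{eq:K} gives our main result.

\thm{4} Fix $n\geq2$, and let $T_{g,n}$ be the number of cells of $\cM_{g,n}$ for one incoming pole. As $g\to\infty$, with $m=2g-2+n$,
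\[
T_{g,n}\sim C\,(n-1)\,(\log m)^{n-2}\,m^{-17/6}\;m!\;\rho^m\,e^{-\kappa m^{1/3}}.
\]
Here $\rho\approx10.548$ is given by \eqref{eq:rho}, and
\be
\kappa=\frac{2^{1/6}|a_1|\,\eta}{\lambda^{1/3}}\approx0.506,\qquad
C=\frac{(2\lambda)^{11/6}e^{\eta/\sqrt2}}{\sqrt\pi\,\Ai'(a_1)}\approx1.081,
\ee
where $\eta=\log(4-2\sqrt2)$, $\lambda=(3+2\sqrt2)/\rho$, and $a_1$ is the largest zero of $\Ai$. The number of cells without labels on the outgoing poles is asymptotic to $T_{g,n}/(n-1)!$.

\subsection{Arbitrary residues}

Let $T_g(r)$ be the number of cells for a general vector $r$ of non-zero residues. A full heap on $d$ labels extends to at most $d!\,n!$ labelled triples. By \eqref{eq:autbound}, any collection of full heaps therefore accounts for at most $2m\,n!$ times as many cells. In particular $T_g(r)\leq2m\,n!\,K_m$.

For a lower bound, take any graph of genus $g$ with two poles, and realise it by a surface whose incoming residue is the sum of the positive $r_i$. Cut off the two ends, before the first zero and after the last. Replace them by genus zero light-cone diagrams in which the incoming strings join and the outgoing strings split, through a total of $n-2$ simple zeroes. The new surface has residues $r$ and a global time, so its differential is the Giddings-Wolpert differential. Its graph determines the original graph once the new zeroes have been identified: we absorb their cycles into $\sigma_\pm$ and delete the idle labels. There are at most $m^{n-2}$ choices for the new incoming and outgoing zeroes, so
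\be
T_g(r)\geq m^{-(n-2)}\,T_{g,2}.
\ee
The two bounds differ by a polynomial factor. The exceptional heaps of Section \ref{sec:full} thus account for an exponentially small fraction of the cells. Together with Theorem 1, this gives the following.

\thm{5} For any fixed non-zero residues,
\be
T_g(r)=m!\,\rho^m\exp\big(-\kappa m^{1/3}+O(\log m)\big).
\ee
For each $\epsilon>0$, all but an exponentially small fraction of the cells have dimension within $\epsilon g$ of $(\lambda^{-1}+2\beta)g\approx3.347g$.

\medskip
The number of internal edges of a graph is $m+l-d$, which is typically about $0.864\,m$. The graphs without internal edges, which were counted analytically in \cite{fgr}, are therefore an exponentially small part of the decomposition.

\subsection{Comparison with the Strebel decomposition}

The Strebel cells of $\cM_{g,n}\times\mathbb R_+^n$ are indexed by connected ribbon graphs of genus $g$ with $n$ labelled faces and all valencies at least three \cite{strebel,kontsevich}. Let $S_{g,n}$ be their number. We estimate it by a standard Feynman graph calculation. A graph with $E$ edges and $V$ vertices has $E-V=m$ and $E\leq3m$.

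First drop the conditions on connectedness and faces. A graph is then a pair of permutations of the $2E$ half-edges: a perfect matching $\iota$, and a vertex permutation $\sigma$ with cycles of length at least three. With $U(x)=\sum_{k\geq3}x^k/k$, the automorphism-weighted number of graphs is
\be
Q_m=\sum_V(2m+2V-1)!!\,[x^{2m+2V}]\frac{U^V}{V!}=(2m-1)!!\,[x^{2m}]\big(1-2U/x^2\big)^{-(2m+1)/2}.
\ee
The series $\phi=(1-2U/x^2)^{-1/2}$ is aperiodic with non-negative coefficients. The ratio $\phi/x=(x^2-2U)^{-1/2}$ has its minimum at $x=\frac12$, inside the disc of convergence, where $x^2-2U=\frac32-2\log2$. In this situation $[x^{k-1}]\phi^k\sim\const\,k^{-1/2}(\min\phi/x)^k$, by Lagrange inversion and \cite[Theorem VI.6]{fs}. Hence
\be
Q_m\sim\const\,(m-1)!\,\rho_S^m,\qquad\rho_S=\big(\tfrac34-\log2\big)^{-1}\approx17.589.
\ee
A connected graph has at most $2E$ automorphisms, so $S_{g,n}\leq6m\,n!\,Q_m$.

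For a lower bound, take $E-V=2g-1$ and fix $\sigma$. For a uniformly random matching $\iota$, the probability that $\sigma\iota$ is a single cycle is
\be
\frac1{2E}\sum_{b=0}^{2E-1}(-1)^b\,\frac{\chi_b(\sigma)\chi_b(\iota)}{\binom{2E-1}b}=\frac{2+o(1)}{2E}.
\ee
Here the two extreme terms equal $1$ because $E-V$ is odd. The others are controlled by \eqref{eq:small}, after applying \eqref{eq:charbound} with $p=3$ to $\sigma$ and $p=2$ to $\iota$. Graphs with one face are connected, so $S_{g,1}\geq\const\,Q_{2g-1}/g$. Finally $S_{g,n}\geq S_{g,1}$, since we can attach to an edge $n-1$ stalks, each ending in a loop which bounds a new labelled face, and this operation is injective. Thus $S_{g,n}=m!\,\rho_S^m\,e^{O(\log m)}$, and Theorem 5 gives the comparison.

\thm{6} For fixed $n\geq2$ and any fixed non-zero residues,
\be
\frac{S_{g,n}}{T_g(r)}=\Big(\frac{\rho_S}\rho\Big)^{2g}\exp\big(\kappa(2g)^{1/3}+O(\log g)\big),\qquad
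\Big(\frac{\rho_S}\rho\Big)^2\approx2.781.
\ee

\noindent The extra factor $\mathbb R_+^n$ is not responsible for this gap. The rate $\rho_S$ is already attained at $n=1$, where this factor is only an overall scale.

\section{Summary}

We have described each light-cone cell as the quotient of a product of a polytope of widths and a cone of interaction times, with one time inequality for each internal edge. This corrects the theorem of \cite{gr} and extends it to all residues. Treating the graphs as heaps of cycles gave a formula for the weighted number of cells in every dimension, and a proof that their alternating sum is the Harer-Zagier number. It also gave an asymptotic formula for the total number of cells, the dimension of a typical cell, and the exponential rate by which the light-cone decomposition improves on the Strebel decomposition.

The exact formula \eqref{eq:count} and the asymptotic equivalence \eqref{eq:main} apply to one incoming pole. With several incoming and outgoing poles, whether $W(\bG)$ is empty depends on the residues, and we have determined the number of cells only up to a polynomial factor. It would be interesting to find how this factor changes when a partial sum of the residues passes through zero. We have not addressed the incidences of cells in Teichm\"uller space or the extension to compactified moduli space, both of which were raised in \cite{gr}.

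\end{document}
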